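# The classification of homogeneous symplectic half-flat six-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Manero, Otal and Ugarte determined which solvable Lie algebras admit a symplectic half-flat structure. We classify the structures themselves on all simply connected homogeneous six-manifolds, with no hypothesis on the group or the isotropy. We give explicit normal forms without repetitions. The list contains a new family on $S^2\times\mathbb R^4$ that deforms the twistor space of hyperbolic four-space.

## 1. Results

A *symplectic half-flat* (SHF) structure on a six-manifold $M$ is a pair of closed forms $(\omega,\varphi)$ which, in a suitable coframe at each point, read

$$\omega=\sum\xi^i\wedge\eta^i,\qquad \varphi=\sum_{\rm cyc}\xi^i\wedge\eta^j\wedge\eta^k-\xi^{123}.\tag{1}$$

It is *homogeneous* if its automorphism group is transitive. An *equivalence* is a diffeomorphism that preserves each of $\omega,\varphi$ up to a nonzero constant. Equivalences are homotheties.

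### Previous work

Conti and Tomassini [CT] found the nilpotent Lie algebras admitting an SHF structure, and [FMOU] found the solvable ones. That list is recalled in §3.

Podestà and Raffero [PR] proved that a compact homogeneous SHF manifold is a flat torus. They also proved that a noncompact one with a transitive semisimple group is either $SO(4,1)/U(2)$, with one structure up to homothety, or $SU(2,1)/T^2$, with a one-parameter family. We use the theorems of [FMOU] and [PR].

These results do not cover groups that are neither solvable nor semisimple, and they do not classify the structures on solvable groups. Bedulli and Vannini [BV, §3] remark that, to their knowledge, no classification up to isomorphism exists on any solvable Lie algebra. Fei [Fe] describes the closed primitive 3-forms for one symplectic form on each of two algebras.

### Construction S

This is the six-dimensional analogue of the semi-flat coassociative fibrations of [Ba]. On $(\mathbb R^4,\omega_0)$ let
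$$V=\{\alpha\in\Lambda^2:\alpha\wedge\omega_0=0\},\qquad \alpha\wedge\beta=\langle\alpha,\beta\rangle\,\omega_0^2 .$$
Then $V\cong\mathbb R^{2,3}$, with two positive directions. Let $h:\Sigma\hookrightarrow V$ be a surface with positive definite induced metric (a *spacelike* surface). Regard $h$ as a 2-form on $\Sigma\times\mathbb R^4$ and put
$$M(\Sigma)=\Sigma\times\mathbb R^4,\qquad \omega=\omega_0+{\rm area}_\Sigma,\qquad\varphi=dh .$$
This is SHF for exactly one orientation of $\Sigma$ (see §2).

The table below uses the following notation.

- $c(s)=(\sinh s,\cosh s)\in\mathbb R^{1,1}$.
- $\gamma$ is a *helix* in $\mathbb R^{1,n}$: a curve with $\langle\gamma',\gamma'\rangle=1$ and constant Frenet curvatures $\kappa_i\ge0$, where $\kappa_{i+1}=0$ if $\kappa_i=0$. For $n=2$, $D$ is the constant vector (binormal) $+\,(\kappa_2/\kappa_1)\gamma'$.
- $\iota$ is an isometry from the upper half-plane to the unit hyperboloid in $\mathbb R^{2,1}$.
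- $\delta$ is a curve in $\mathbb R^{0,2}$ of constant speed $\sigma$ and constant curvature $\kappa$, with $\kappa=0$ if $\sigma=0$.
- In S5, $V$ is the space of quartics $\sum\binom4i a_ix^{4-i}$ with quadratic form $-a_0a_4+4a_1a_3-3a_2^2$.
- In S6, $V$ has coordinates $(z_2,z_1,z_0,z_{-1},z_{-2})$ and quadratic form $2z_2z_{-2}+2z_1z_{-1}-z_0^2$.

All parameters in the two tables are nonnegative. The last column gives the Lie algebra of a transitive group.

| | $\Sigma$ | Parameters | Algebra |
|---|---|---|---|
| S1 | $\mathbb R\times\gamma\subset\mathbb R^{1,0}\oplus\mathbb R^{1,3}$ | $\kappa_1=1$, $(\kappa_2,\kappa_3)\ne(1,0)$ | $A_{5,7}\oplus\mathbb R$ if $\kappa_3=0,\ \kappa_2<1$; else $A_{5,17}\oplus\mathbb R$ |
| S2 | $(c(s),\ \gamma(t)+s\mu D)$ | $0<\kappa_1\le\kappa_2$, $\mu<1$ | $\mathfrak g_{6,54}$ if $\kappa_1=\kappa_2$; else $\mathfrak g_{6,118}$ |
| S3 | $(c(s),\ rc(t),\ ps+rqt)$ | $0<r\le1$, $p^2+q^2<1$; $p\le q$ if $r=1$ | $\mathfrak e(1,1)^2$ |
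| S4 | $(\iota(z),\ \delta(\log\operatorname{Im}z))$ | $\sigma<1$, $\kappa$ | $A_{6,54}$ if $\kappa=0$; else $A_{6,70}$ |
| S5 | $\{e^{-2s}P(e^sx+t)\}$, $P=x^4+6x^2+4px+q$ | $4q>3p^2$ | $A_{6,71}$ |
| S6 | $(\frac{t^2}2+e^{2s},\ t,\ ps,\ qe^{-s}+te^{-2s},\ -e^{-2s})$ | $2p^2+q^2<16$ | $A_{6,13}$ |

### Construction H

This is the semi-flat ansatz of [LTY], twisted by a connection. Let $B$ be a simply connected 3-manifold with a local diffeomorphism $x:B\to\mathbb R^3$. Let $f$ be a function with $b=(\partial_i\partial_jf)>0$, and let $E$ be a field of endomorphisms of $TB$. Put $\nu=dx_{123}/\det b$ and $F_i=\nu(E\partial_i,\cdot,\cdot)$. Assume that

$$\operatorname{tr}E=0,\qquad E\text{ is }b\text{-self-adjoint},\qquad\text{each }F_i\text{ is exact}.\tag2$$

On $M(B,f,E)=B\times\mathbb R^3$ take $\theta_i=dy_i+A_i$, where $dA_i=F_i$, and set

$$\omega=\sum dx_i\wedge\theta_i,\qquad\varphi=\sum_{\rm cyc}d(\partial_if)\wedge\theta_j\wedge\theta_k-\nu.\tag3$$

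| | $B$ and $f$ | $E$ | Algebra |
|---|---|---|---|
| H1 | $\mathbb R^3$, $\frac12\sum x_i^2$ | $0$, or $\operatorname{diag}(1,-\lambda,\lambda-1)$ with $\lambda\le\frac12$ | $\mathbb R^6$ if $E=0$; $\mathfrak g_{5,1}\oplus\mathbb R$ if $\lambda=0$; else $\mathfrak g_{6,N3}$ |
| H2 | $\mathbb R^3$, $\frac12\sum x_i^2$ | $E_2$, with $p,q>0$ | $\mathfrak g_{6,38}$ |
| H3 | universal cover of $\{r>0\}$, $\frac14r^4+\frac12x_3^2$ | $E_3$ | $N_{6,13}$ |
| H4 | $\mathbb R^3\setminus0$, $\frac13\lVert x\rVert^3$ | $p\,(3xx^T/\lVert x\rVert^2-I)$ | $(\mathbb R\oplus\mathfrak{so}(3))\ltimes\mathbb R^3$ |

Here $x_1+ix_2=re^{i\vartheta}$, and
$$E_2=\begin{pmatrix}p+q\cos2x_3&q\sin2x_3&0\\ q\sin2x_3&p-q\cos2x_3&0\\0&0&-2p\end{pmatrix},\qquad E_3=\begin{pmatrix}p&q&0\\3q&-3p&m\\0&m&2p\end{pmatrix}.$$
The matrix $E_3$ is written in the frame $(r\partial_r,\partial_\vartheta,r^2\partial_3)$. The model H1 with $E=0$ is flat $\mathbb C^3$. Let T denote the family on $SU(2,1)/T^2$ from [PR].

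**Theorem.**

1. Every simply connected homogeneous SHF manifold is equivalent to a model in S1–S6, H1–H4 or T. All these models are homogeneous.
2. Models in different families are inequivalent. Within each of S1–S6 and H1–H4, different parameters give inequivalent models.
3. The automorphism group has dimension 6, with the following exceptions.
   - It has dimension 14 for $\mathbb C^3$.
   - It has dimension 8 for the *hyperboloid* (S4, $\sigma=0$) and for T.
   - It has dimension 7 for the *cylinder* (S1, $\kappa_2=0$), the *Veronese surface* (S5, $p=0$, $q=9$), and H1 with $\lambda=\frac12$.
   - It has dimension 7 in H4, except for exactly one value of $p$, which gives $SO(4,1)/U(2)$.

Apart from that one value, the models H4 are not Lie groups and have no transitive solvable or semisimple automorphism group. They therefore lie outside both earlier classifications.

When the automorphism group has dimension 6, an equivalence of left-invariant structures is a group isomorphism followed by a translation. So, apart from the five contractible models named in part 3, the tables also classify left-invariant structures up to Lie algebra isomorphism and constant factors.

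**Corollary A.** Every six-dimensional Lie algebra with an SHF structure is solvable. Thus the hypothesis "solvable" can be deleted from both main theorems of [FMOU].

**Corollary B.** Suppose a compact SHF manifold has homogeneous universal cover $M$. Then it is finitely covered by a solvmanifold with an invariant structure, or $M$ is $SO(4,1)/U(2)$, a model T, or the hyperboloid model. The hyperboloid model does have compact quotients.

## 2. Reduction by an abelian ideal

The group $SU(3)$ is transitive on unit vectors, on isotropic planes, and on Lagrangian subspaces on which $\varphi$ vanishes. Evaluating (1) on one representative gives three facts.

- **(L1)** For $v\ne0$, the form $(\iota_v\varphi)^2\wedge\omega$ is a positive multiple of $\omega^3$.
- **(L2)** If $v,w$ span an isotropic plane, then $\varphi(v,w,\cdot)$ is nonzero on its $\omega$-orthogonal space.
- **(L3)** If $\mathfrak l$ is Lagrangian and $\varphi|_{\mathfrak l}=0$, the coframe in (1) can be chosen with $\mathfrak l=\{\xi=0\}$. Hence, in any Darboux coframe with $\mathfrak l=\{\xi=0\}$, the part of $\varphi$ linear in $\xi$ is $\sum_{\rm cyc}(\sum_l b_{il}\xi^l)\wedge\eta^j\wedge\eta^k$, with $b$ symmetric and definite.

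From now on $M$ is simply connected and $\hat{\mathfrak g}$ is its automorphism algebra. Let $\mathfrak g\subset\hat{\mathfrak g}$ be transitive, with radical $\mathfrak r$ and nilradical $\mathfrak n$. Write $M=G/K$ with $G$ simply connected, so that $K$ is connected.

The two forms pull back to cocycles on $\mathfrak g$, and $\ker\omega=\mathfrak k$. By the cocycle identity, their restrictions to an abelian ideal are $\mathfrak g$-invariant.

A Killing field is determined by its 1-jet, so $\operatorname{Ad}K$ preserves an inner product on $\mathfrak g$. Thus, for $0\ne X\in\mathfrak k$, the map $\operatorname{ad}X$ is semisimple with imaginary eigenvalues. It acts on $\mathfrak g/\mathfrak k$ as a nonzero element of $\mathfrak{su}(3)$. In particular $\mathfrak n\cap\mathfrak k=0$.

**Lemma 1.** $M(\Sigma)$ is SHF for exactly one orientation of $\Sigma$, and infinitesimal isometries of $V$ tangent to $\Sigma$ lift to infinitesimal automorphisms. Moreover:

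(i) Let $\mathfrak a\subset\mathfrak g$ be a 4-dimensional abelian ideal with $\varphi|_{\mathfrak a}=0$. Then $M$ is equivalent to some $M(\Sigma)$ with $\Sigma\cong\mathbb R^2$, and $\mathfrak g=\mathfrak b\ltimes\mathfrak a$. The algebra $\mathfrak b$ acts faithfully on $V$ by affine isometries and transitively on $\Sigma$. Its linear part $\rho$ is induced by its action on $\mathfrak a$.

(ii) There is an equivalence $M(\Sigma)\to M(\Sigma')$ normalising the $\mathbb R^4$-actions if and only if a similarity of $V$ takes $\Sigma$ to $\Sigma'$.

*Proof.* If $\alpha,\beta\in V$ are orthonormal and positive, there is a coframe of $\mathbb R^4$ with
$$\omega_0=\xi^2\wedge\eta^2+\xi^3\wedge\eta^3,\qquad\alpha=\eta^{23}-\xi^{23},\qquad\pm\beta=\xi^2\wedge\eta^3-\xi^3\wedge\eta^2 .$$
This gives (1) for one orientation. The other orientation violates (L1) for $v\in\mathbb R^4$. Isometries lift because $\mathfrak{sp}(4,\mathbb R)=\mathfrak{so}(V)$.

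(i) By (L2), $\omega_0=\omega|_{\mathfrak a}$ is nondegenerate. So $\mathfrak a$ acts simply transitively on the values of its moment map. If $\Sigma$ is a level set, then $M=\Sigma\times\mathbb R^4$ and $\omega=\omega_0+\omega_\Sigma$. The stabiliser $\mathfrak b$ of $\Sigma$ is transitive on $\Sigma$ and acts linearly on $\mathbb R^4$.

The form $\varphi$ is $\mathbb R^4$-invariant and has no component of bidegree $(0,3)$. The equation $\omega\wedge\varphi=0$ kills its $(2,1)$ component and makes the rest a $V$-valued 1-form on $\Sigma$. This 1-form is closed, so it equals $dh$ for a map $h$ that is equivariant for an affine action of $\mathfrak b$.

By (L1), $h$ is a spacelike immersion. Its metric is homogeneous, hence complete. Projection to a positive plane does not decrease lengths, so it is a covering, and $h$ embeds $\Sigma$ as a graph. Finally, $\omega_\Sigma$ is a constant multiple of the area form, and rescaling $\mathbb R^4$ removes the constant.

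(ii) Such an equivalence preserves both factors and is affine and conformally symplectic on $\mathbb R^4$. It therefore induces a similarity. Every similarity arises, because $PGSp(4,\mathbb R)=SO(2,3)$ and $\varphi$ may be multiplied by any nonzero constant. ∎

In Construction H, give $B$ the metric $g_B=b/\det b$. Its volume form is $\nu$. A *symmetry* is an affine transformation of $B$, with linear part $L$, that preserves $E$ and pulls $b$ back to $(\det L)\,b$.

**Lemma 2.** The forms (3) are SHF, and symmetries lift to automorphisms. Moreover:

(i) Let $\mathfrak l\subset\mathfrak g$ be a 3-dimensional abelian ideal on which $\omega$ and $\varphi$ vanish. Suppose that $\mathfrak k=0$ or that $\mathfrak g$ has trivial centre. Then $M=M(B,f,E)$, and $G$ acts transitively on $B$ by symmetries, with linear part its action on $\mathfrak l^*$.

(ii) Two such manifolds have an equivalence normalising the $\mathbb R^3$-actions if and only if some affine diffeomorphism $B\to B'$ is a homothety, of ratio $a$ say, and carries $E$ to $\pm aE'$.

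*Proof.* Put $P=(b/\det b)^{1/2}$. The coframe $\xi=P\,dx$, $\eta=P^{-1}\theta$ turns (3) into (1). We have $d\omega=-(\operatorname{tr}E)\nu$. For $(i,j,k)$ cyclic, the coefficient of $\theta_k$ in $d\varphi$ is
$$d(\partial_jf)\wedge F_i-d(\partial_if)\wedge F_j=\big(b(E\partial_i,\partial_j)-b(E\partial_j,\partial_i)\big)\nu .$$
So (2) makes both forms closed. A symmetry pulls $F$ back to $L^{-T}F$. As $B$ is simply connected, it has a lift pulling $\theta$ back to $L^{-T}\theta$, and this lift preserves (3).

(i) The group $A=\exp\mathfrak l$ acts freely. This is clear if $\mathfrak k=0$. Otherwise, if $X\in\mathfrak l$ and $\exp X\in K$, then $\operatorname{Ad}\exp X$ is both unipotent and orthogonal. So $X$ is central, and hence zero.

The moment map $x:M\to\mathfrak l^*$ is an affinely equivariant submersion, and the components of its fibres are the $A$-orbits. Hence $AK$ is closed, and $M\to B=G/AK$ is a principal bundle. Let $\theta$ be the connection orthogonal to the orbits.

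By (L3), (1) holds with $\xi=P\,dx$ and $\eta=P^{-T}\theta$ for some matrix $P$. Choose the basis of $\mathfrak l$ so that $\det P>0$. This gives (3) with $\sum_j b_{ij}dx_j$ in place of $d(\partial_if)$, where $b=P^TP/\det P$. The terms of $d\varphi$ quadratic in $\theta$ show that these 1-forms are closed. As $b$ is symmetric, it is a Hessian. Define $E$ by $d\theta_i=F_i$. The computation above then gives (2).

(ii) Such an equivalence induces an affine homothety of the bases. It multiplies $\omega$, and hence $F$, by $\pm a^2$, and it multiplies $\nu$ by $\pm a^3$. This gives the relation between $E$ and $E'$. Conversely, such a homothety lifts as above, and $\theta\mapsto-\theta$ changes the sign of $E$. ∎

## 3. Solvable groups

By [FMOU, Theorems 1.1 and 1.2], a non-abelian solvable Lie algebra with an SHF structure is one of the following. We drop the superscripts from their names, and list $(de^1,\dots,de^6)$.

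$$\begin{array}{ll}
A_{5,7}\oplus\mathbb R&(e^{15},-e^{25},-e^{35},e^{45},0,0)\\
A_{5,17}\oplus\mathbb R&(\alpha e^{15}+e^{25},-e^{15}+\alpha e^{25},-\alpha e^{35}+e^{45},-e^{35}-\alpha e^{45},0,0),\ \alpha\ge0\\
\mathfrak e(1,1)^2&(0,-e^{13},-e^{12},0,-e^{46},-e^{45})\\
\mathfrak g_{6,54}&(e^{16}+e^{35},-e^{26}+e^{45},e^{36},-e^{46},0,0)\\
\mathfrak g_{6,118}&(-e^{16}+e^{25},-e^{15}-e^{26},e^{36}-e^{45},e^{35}+e^{46},0,0)\\
A_{6,54}&(e^{16}+e^{35},e^{26}+e^{45},-e^{36},-e^{46},2e^{56},0)\\
A_{6,70}&(\frac\alpha2e^{16}-e^{26}+e^{35},e^{16}+\frac\alpha2e^{26}+e^{45},-\frac\alpha2e^{36}-e^{46},e^{36}-\frac\alpha2e^{46},\alpha e^{56},0),\ \alpha\ne0\\
A_{6,71}&(\frac32e^{16}+e^{25},\frac12e^{26}+e^{35},-\frac12e^{36}+e^{45},-\frac32e^{46},e^{56},0)\\
A_{6,13}&(-\frac13e^{16}+e^{23},-\frac23e^{26},\frac13e^{36},e^{46},-e^{56},0)\\ \hline
\mathfrak g_{5,1}\oplus\mathbb R&(0,0,0,0,e^{12},e^{13})\\
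\mathfrak g_{6,N3}&(0,0,0,e^{12},e^{13},e^{23})\\
\mathfrak g_{6,38}&(e^{23},-e^{36},e^{26},e^{26}-e^{56},e^{36}+e^{46},0)\\
N_{6,13}&(-2e^{16},2e^{26},e^{36}-e^{45},e^{35}+e^{46},0,0)
\end{array}$$

We attach to each algebra an abelian ideal $\mathfrak i(\mathfrak g)$ that is invariant under all automorphisms.

*Above the line*, $\mathfrak i(\mathfrak g)$ is the unique 4-dimensional abelian ideal on which some element acts invertibly and with trace zero. For the first five algebras it is $[\mathfrak g,\mathfrak g]$. For the next three it is $\langle e_1,\dots,e_4\rangle$, the only abelian hyperplane of $\mathfrak n$. For $A_{6,13}$ it is $\langle e_1,e_3,e_4,e_5\rangle$; on the only other candidate, $\langle e_1,e_2,e_4,e_5\rangle$, the trace of $e_6$ is nonzero. An invertible traceless map of $\mathbb R^4$ annihilates no nonzero 3-form. So $\varphi$ vanishes on $\mathfrak i(\mathfrak g)$, and Lemma 1 applies.

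*Below the line* there is no such ideal. For the first three algebras let $\mathfrak i(\mathfrak g)$ be the centre $\mathfrak z$ of $\mathfrak n$. The cocycle identities give $\omega([\mathfrak n,\mathfrak n],\mathfrak z)=0$ and $\varphi([\mathfrak n,\mathfrak n],\mathfrak z,\mathfrak z)=0$. For $\mathfrak g_{6,38}$, the coefficients of $e^{346}$ and $e^{256}$ in $d\omega$ differ by $2\omega(e_4,e_5)$, so this number vanishes too. For $N_{6,13}$ let $\mathfrak i(\mathfrak g)=\langle e_2,e_3,e_4\rangle$. Up to a common sign, $e_6$ has weights $2,1,1$ on it, so it carries no invariant 2-form or 3-form. In all four cases Lemma 2 applies.

**Proposition 3.** For a left-invariant SHF structure on a non-abelian simply connected solvable group, reduction by $\mathfrak i(\mathfrak g)$ gives a plane, a surface in S1–S6, or data in H1–H3, up to the equivalences in Lemmas 1 and 2.

A plane gives $\mathbb C^3$, as does the abelian group. The proof occupies the rest of this section.

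### 3.1. Surfaces with $\mathfrak b$ abelian

**$A_{5,7}\oplus\mathbb R$ and $A_{5,17}\oplus\mathbb R$.** The element $e_6$ translates $V$ along a positive vector, which $\rho(e_5)$ kills. So $\Sigma=\mathbb R\times\gamma$, where $\gamma\subset\mathbb R^{1,3}$ is an orbit and hence a helix. If $\gamma$ is not a line, scale so that $\kappa_1=1$. The Frenet matrix has characteristic polynomial
$$X^4-(1-\kappa_2^2-\kappa_3^2)X^2-\kappa_3^2 .$$
It is nilpotent only for $(\kappa_2,\kappa_3)=(1,0)$, which is excluded because $\rho(e_5)$ is semisimple. This gives S1.

**$\mathfrak e(1,1)^2$, $\mathfrak g_{6,54}$ and $\mathfrak g_{6,118}$.** Here $\rho$ is injective, and some $X\in\mathfrak b$ acts on $\mathfrak a$ as $\operatorname{diag}(1,1,-1,-1)$. So $V=\mathbb R^{1,1}\oplus\mathbb R^{1,2}$, and $\rho(X)$ is a boost of the first summand. Choose a second generator $Y$ whose linear part $R$ lies in $\mathfrak{so}(1,2)$.

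After moving the origin, $X$ acts linearly on $\mathbb R^{1,1}$ and translates $\mathbb R^{1,2}$. Since $[X,Y]=0$, the element $Y$ acts trivially on $\mathbb R^{1,1}$, and the translation lies in the line $\ker R$. As $\mathbb R^{1,2}$ contains no positive plane, the orbit in $\mathbb R^{1,1}$ is a spacelike hyperbola. Up to similarity,
$$\Sigma=\{(c(s),\gamma(t)+sw)\},\qquad w\in\ker R,$$
where $\gamma$ is a helix. There are three cases.

- If $\kappa_1=0$, then $w$ is parallel to $\gamma'$ and $\Sigma$ is the cylinder.
- If $0<\kappa_1\le\kappa_2$, then $w=\mu D$ and the metric has determinant $1-\mu^2$. Reversing $s$ if necessary gives S2.
- If $\kappa_1>\kappa_2$, then $R$ is a boost, so $\Sigma$ has the form S3. The determinant is $r^2(1-p^2-q^2)$. Reversing or interchanging $s$ and $t$ gives the stated ranges.

### 3.2. Surfaces with $\mathfrak b$ non-abelian

Take generators with $[H,N]=N$. In each case $\rho(H)$ is semisimple; write $V_k$ for its eigenspaces. The translation parts $u$ of $H$ and $v$ of $N$ satisfy
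$$(\rho(H)-1)v=\rho(N)u .$$
Move the origin so that $u\in V_0$. Then both sides lie in $V_1\cap\operatorname{im}(\rho(H)-1)=0$. Hence
$$u\in V_0\cap\ker\rho(N),\qquad v\in V_1,\tag4$$
and moving the origin changes $v$ by any element of $\rho(N)V_0$. In particular, the action can be made linear on a summand that is an irreducible $\mathfrak{sl}_2$-module of dimension 3 or 5.

**$A_{6,54}$ and $A_{6,70}$.** On $\mathfrak a$ we have $H=H_0+R$. Here $H_0$ and $N$ lie in an $\mathfrak{sl}_2$ acting as $\mathbb R^2\oplus\mathbb R^2$, and $R$ commutes with this $\mathfrak{sl}_2$ and has imaginary eigenvalues. So $V=W_3\oplus W_2$, where $W_3$ is the adjoint module, $W_2$ is trivial, and $R$ acts only on $W_2$.

By (4), $N$ acts trivially on $W_2$. Its orbits are spacelike, so the zero weight vector of $W_3$ is positive. Thus $W_3=\mathbb R^{2,1}$ and $W_2=\mathbb R^{0,2}$. The projection of $\Sigma$ to $W_3$ is a spacelike orbit in a level set of the quadratic form, hence a hyperboloid. Scale it to radius 1. The projection to $W_2$ is an orbit $\delta$ of $H$, and it is constant along the horocycles. With $z=x+iy$, the metric is $(dx^2+(1-\sigma^2)dy^2)/y^2$. This gives S4.

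**$A_{6,71}$.** Now $V$ is the irreducible module of quartics, with $N=\partial_x$ and $H=2-x\partial_x$. The surface is the orbit of a quartic $P$. Since
$$\langle NP,NP\rangle=12(a_0a_2-a_1^2)>0,$$
scaling and an affine substitution bring $P$ to a unique form $x^4+6x^2+4px+q$ with $p\ge0$. The Gram matrix of $NP,HP$ is then $\begin{pmatrix}12&6p\\6p&4q\end{pmatrix}$. This gives S5.

**$A_{6,13}$.** The weights of $H$ on $\mathfrak a$ are $\pm\frac12,\pm\frac32$. The element $N$ has rank one and maps weight $-\frac12$ to weight $\frac12$. So $V$ has weights $2,1,0,-1,-2$. By (4), in the coordinates of S6,
$$N:\ \dot z_2=z_1,\ \ \dot z_1=v,\ \ \dot z_{-1}=-z_{-2};\qquad H:\ \dot z_k=kz_k\ (k\neq0),\ \ \dot z_0=p .$$
The velocity of $N$ has square $-2vz_{-2}>0$. So $v\neq0$, and after a translation in $z_0$ the surface contains a point $(a,0,0,q,a')$. There the Gram matrix of $N,H$ is
$$\begin{pmatrix}-2va'&-vq\\-vq&-8aa'-p^2\end{pmatrix}.$$
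Hence $a$, $-a'$ and $v$ have the same sign.

Consider the similarities $z_k\mapsto d_kz_k$ with $d_2d_{-2}=d_1d_{-1}=d_0^2$. After rescaling $N$, they preserve the form of the action and replace $v$ by $d_1^2v/d_2$. We can therefore arrange $a=v=1$ and $a'=-1$. This leaves only the signs of $d_0$ and $d_1$, which we use to make $p,q\ge0$. Integrating gives S6, and positivity reads $2p^2+q^2<16$.

### 3.3. The algebras below the line

**$\mathfrak g_{5,1}\oplus\mathbb R$ and $\mathfrak g_{6,N3}$.** The ideal is central, so $G$ acts on $B=\mathbb R^3$ by translations. Thus $b$ and $E$ are constant, and Lemma 2(ii) gives H1.

**$\mathfrak g_{6,38}$.** The elements $e_2,e_3$ act as translations of a plane, and $e_6$ rotates that plane. By transitivity, $e_6$ is a screw motion, say about the $x_3$-axis, and $B=\mathbb R^3$.

The entries of $b$ depend only on $x_3$. For $i\le2$ we have $\partial_3b_{ij}=\partial_ib_{3j}=0$, and $b_{33}$ is invariant. So $b$ is constant. Normalise so that $b=I$ and the screw motion has rotation angle $x_3$.

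Then $E(x_3)$ is $E(0)$ conjugated by this rotation. The equations $dF_i=0$ say that $E\partial_3$ is constant, so it is parallel to $\partial_3$. After a rotation and a sign change, $E=E_2$ with $p,q\ge0$. The lifts of $\partial_1,\partial_2$ have bracket $\sum F_i(\partial_1,\partial_2)\partial_{y_i}=-2p\,\partial_{y_3}$, so $p\ne0$. This gives H2 if $q>0$, and H1 with $\lambda=\frac12$ if $q=0$.

**$N_{6,13}$.** Take the fixed point of $e_6$ as origin. Up to scale, $e_6,e_5,e_1$ act as $Z=r\partial_r+2x_3\partial_3$, $\partial_\vartheta$ and $\partial_3$. So $B$ is as in H3.

The function $Zf-4f$ is affine, and $Z-4$ is invertible on affine functions. We may therefore assume $Zf=4f$. Then $\partial_\vartheta f$ and $\partial_3f$ are affine functions of $Z$-weights 4 and 2. It follows that $f=ar^4+a'x_3^2$, which we normalise as in H3.

In the invariant frame $(v_1,v_2,v_3)=(r\partial_r,\partial_\vartheta,r^2\partial_3)$, the matrix $E$ is constant and $b=r^4\operatorname{diag}(3,1,1)$. The $\nu$-divergences of the $v_i$ are $-2,0,0$. Also
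$$\partial_3=r^{-2}v_3,\qquad\partial_1+i\partial_2=r^{-1}e^{i\vartheta}(v_1+iv_2).$$
So the equations $\operatorname{div}_\nu(E\partial_i)=0$ read
$$E_{13}=0,\qquad E_{22}=-3E_{11},\qquad E_{21}=3E_{12}.$$
Together with tracelessness and self-adjointness, they give $E=E_3$. The reflections in $\vartheta$ and $x_3$, and $E\mapsto-E$, make $p,q,m\ge0$. This proves Proposition 3. ∎

Read backwards, these computations show that every model in S1–S6 and H1–H3 is a left-invariant SHF structure on the algebra $\mathfrak g$ named in its table. The fibre translations form $\mathfrak i(\mathfrak g)$ whenever $\mathfrak g$ is non-abelian.

For H4 we have $\det b=2\lVert x\rVert^3$, so $E/\det b=\frac p2\operatorname{Hess}(1/\lVert x\rVert)$. The $F_i$ are closed because $1/\lVert x\rVert$ is harmonic. They are exact because $\int_{S^2}F_i=p\int_{S^2}x_i=0$. Rotations and dilations are symmetries, so these models are homogeneous too.

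## 4. Arbitrary transitive groups

**Lemma 4.** The algebra $\mathfrak{gl}(2,\mathbb R)\ltimes\mathbb R^2$ has no SHF structure.

*Proof.* Use coordinates $\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}$ and $(u,w)$. The grading by the identity matrix gives $H^2=H^2(\mathfrak{gl}_2)=0$. So $\omega(X,Y)=\ell([X,Y])$ for a linear form $\ell$, which must be nonzero on $\mathbb R^2$.

Conjugating by $GL_2$, assume $\ell|_{\mathbb R^2}=w$. Conjugating by translations changes the coefficients of $\gamma$ and $\delta$ arbitrarily, and $\alpha+\delta$ is closed. So we may take $\ell=w+k\beta$. Nondegeneracy forces $k\ne0$, and we scale to $k=1$. Then $\omega=\sum\xi^i\wedge\eta^i$, where
$$\xi=(\gamma,\delta,\alpha-\delta),\qquad\eta=(u,w,\beta).$$

The vectors $e_u,e_w,e_\beta$ span a Heisenberg algebra and have weights $\alpha,\delta,\alpha-\delta$ under the diagonal matrices. For diagonal $T$, the equation $d\varphi(T,e_u,e_w,e_\beta)=0$ gives $\varphi(e_u,e_w,e_\beta)=0$. So (L3) applies.

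If $X,Y$ are commuting weight vectors, the equation $d\varphi(T,T',X,Y)=0$ shows that $\varphi(\cdot,X,Y)$ is proportional, on diagonal matrices, to the sum of their weights. For $(e_u,e_w)$ this sum is $2\xi^2+\xi^3$, and for $(e_\beta,e_u)$ it is $\xi^2+2\xi^3$. Hence $b_{32}=2b_{33}$ and $b_{23}=2b_{22}$. Then $b_{23}^2=4b_{22}b_{33}$, which contradicts definiteness. ∎

**Proposition 5.** For every transitive $\mathfrak g\subset\hat{\mathfrak g}$, one of the following holds.

(a) $\mathfrak g$ has a solvable ideal acting simply transitively.

(b) $\mathfrak g$ is simple and $\mathfrak k\ne0$.

(c) Lemma 1 applies to $\mathfrak a=\mathfrak n$, the algebra $\mathfrak b$ contains $\mathfrak{sl}(2,\mathbb R)$, and $\Sigma$ is the hyperboloid or the Veronese surface.

(d) $\mathfrak g=(\mathbb R\oplus\mathfrak{so}(3))\ltimes\mathbb R^3$ and $M$ is in H4.

*Proof.* Suppose first that $\mathfrak r$ is transitive. Choose a complement to $\mathfrak k\cap\mathfrak r$ in $\mathfrak r$ that contains $\mathfrak n$. It is an ideal because $[\mathfrak g,\mathfrak r]\subset\mathfrak n$, and this gives (a). (Compare [GW].)

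Otherwise $\mathfrak k+\mathfrak r$ has codimension at least 2. Indeed, in codimension 1 the algebra $\mathfrak k$ would act trivially on the quotient, and $\mathfrak g/\mathfrak r$ would have an ideal of codimension 1. Hence $\dim\mathfrak n\le4$. Let $\mathfrak s\neq0$ be a Levi factor.

*Step 1: some simple ideal $\mathfrak s_1\subset\mathfrak s$ centralises $\mathfrak n$.* This step adapts an argument of [PR]. By complete reducibility $\mathfrak s_1$ centralises $\mathfrak r$, so $\mathfrak g=\mathfrak s_1\oplus\mathfrak g_2$. Since $\mathfrak s_1$ is perfect, $\omega(\mathfrak s_1,\mathfrak g_2)=0$. Thus $\mathfrak k=\mathfrak k_1\oplus\mathfrak k_2$, and by Whitehead's lemma $\mathfrak k_1$ is the centraliser in $\mathfrak s_1$ of a nonzero element $Z$.

The element $Z$ lies in $\mathfrak k_1$, so it is semisimple and $\mathfrak k_1$ contains a Cartan subalgebra of $\mathfrak s_1$. The fixed space of $\mathfrak k_1$ in $\mathfrak g/\mathfrak k$ is $\mathfrak g_2/\mathfrak k_2$. So $\mathfrak k_1$ embeds in $\mathfrak{su}(j)$, where $2j=\dim\mathfrak s_1/\mathfrak k_1$.

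Suppose $j\le2$. As $\mathfrak k_1$ has nonzero centre, it has dimension 1. Then $\dim\mathfrak s_1=3$ and $j=1$, which is absurd since $\mathfrak{su}(1)=0$. Hence $j=3$ and $\mathfrak g_2=0$, which is (b).

*Step 2: $\mathfrak s$ acts faithfully on $\mathfrak n$.* We claim that one of the following holds.

1. $\mathfrak n=\mathbb R^4$ and $\varphi|_{\mathfrak n}=0$.
2. $\mathfrak n=\mathbb R^3$ is an irreducible $\mathfrak g$-module.
3. $\mathfrak n$ has a chain of ideals of $\mathfrak g$ with one quotient of dimension 2 and all others of dimension 1.

If $\mathfrak n$ is non-abelian, it is the Heisenberg algebra, its product with $\mathbb R$, or the 4-dimensional filiform algebra. The centre and the lower central series then give case 3. So do $\mathbb R^2$ and a reducible $\mathbb R^3$. If $\mathfrak n=\mathbb R^4$ and $\varphi|_{\mathfrak n}\ne0$, the kernel of $\varphi|_{\mathfrak n}$ is an invariant line. By (L2), its $\omega$-orthogonal space in $\mathfrak n$ has dimension 3, which again gives case 3. This proves the claim.

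*Case 1.* Apply Lemma 1. Since $\mathfrak r$ is not transitive, $\mathfrak s$ acts nontrivially on $\Sigma\cong\mathbb R^2$. So an ideal $\mathfrak{sl}(2,\mathbb R)$ of $\mathfrak s$ is transitive on $\Sigma$. It fixes a point of $V$, and $\Sigma$ is the orbit of an $SO(2)$-fixed vector. After a translation, this vector lies in an irreducible module of dimension 3 or 5, where it is unique up to scale. We obtain the hyperboloid or the orbit of $(x^2+3)^2$. This is (c).

*Case 2.* The kernel of $\omega|_{\mathfrak n}$ is nonzero and invariant, so $\omega|_{\mathfrak n}=0$. The quotient $\mathfrak r/\mathfrak n$ acts faithfully on $\mathfrak n$, and by Schur's lemma it acts by real scalars. So $\mathfrak g/\mathfrak n$ is $\mathfrak s$ or $\mathbb R\oplus\mathfrak s$, where $\mathfrak s$ is $\mathfrak{so}(3)$, $\mathfrak{so}(1,2)$ or $\mathfrak{sl}(3,\mathbb R)$.

The moment map gives an affine action of $\mathfrak g/\mathfrak n$ on $\mathfrak n^*$ with an open orbit. By Whitehead's lemma this action is linear for a suitable origin. The stabiliser is the image of $\mathfrak k$, so its elements have imaginary eigenvalues. This leaves only $\mathbb R\oplus\mathfrak{so}(3)$ acting on $\mathbb R^3\setminus0$, and $\mathbb R\oplus\mathfrak{so}(1,2)$ acting inside the light cone.

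The scalars force $\varphi|_{\mathfrak n}=0$, so Lemma 2 applies. As in §3.3, we may take $f$ homogeneous of degree 3, and it is then $\mathfrak s$-invariant. In the Lorentzian case $f$ is a multiple of $(x_1^2-x_2^2-x_3^2)^{3/2}$. The Hessian of this function at $(1,0,0)$ is $\operatorname{diag}(6,-3,-3)$, which is not definite. In the Euclidean case $f$ is a multiple of $\lVert x\rVert^3$, and an invariant traceless self-adjoint $E$ has the form in H4. This is (d).

*Case 3.* Here $\mathfrak s=\mathfrak{sl}(2,\mathbb R)$, and $\mathfrak r$ acts by scalars on the 2-dimensional quotient. An element $X\in\mathfrak k$ has eigenvalues $\pm ia$ on that quotient and $0,\pm2ia$ on $\mathfrak g/\mathfrak r$. All its other eigenvalues vanish.

If $X\ne0$, then $a\ne0$. Thus $\mathfrak k$ embeds in $\mathfrak{sl}(2,\mathbb R)$ as a subalgebra of elliptic elements, so $\mathfrak k=\mathbb RX$. The eigenvalues of $X$ on $\mathfrak g/\mathfrak k$ are then $0,0,\pm ia,\pm2ia$. This is impossible in $\mathfrak{su}(3)$.

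So $\mathfrak k=0$, and $\mathfrak r=\mathbb R^2\oplus\mathbb RZ$ as an $\mathfrak s$-module. If $Z$ acts trivially on $\mathbb R^2$, it is central. Then it lies in $\ker\omega$, because $\mathfrak g=[\mathfrak g,\mathfrak g]+\mathbb RZ$, and this is a contradiction. Otherwise $\mathfrak g=\mathfrak{gl}(2,\mathbb R)\ltimes\mathbb R^2$, which Lemma 4 excludes. ∎

**Proof of part 1 of the Theorem.** Apply Proposition 5 to $\hat{\mathfrak g}$. In case (a), use Proposition 3. Cases (c) and (d) are on the list. In case (b), [PR] gives T or $SO(4,1)/U(2)$.

A parabolic subgroup of $SO(4,1)$ is transitive on hyperbolic 4-space, and its stabiliser $SO(3)$ is transitive on the fibre $SO(4)/U(2)$. Its Lie algebra is $(\mathbb R\oplus\mathfrak{so}(3))\ltimes\mathbb R^3$. Proposition 5, applied to this algebra, puts $SO(4,1)/U(2)$ in H4. ∎

**Proof of Corollary A.** Only case (a) of Proposition 5 allows $\mathfrak k=0$. ∎

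## 5. Uniqueness

We first check that $\mathbb C^3$ occurs only once in the tables. By Milnor [Mi], a Lie algebra with a flat metric is a semidirect product of two abelian algebras with skew-symmetric action. None of the four algebras below the line has this form. If an S-model were equivalent to $\mathbb C^3$, then $\mathfrak g$ would be a solvable subalgebra of $\mathfrak{su}(3)\ltimes\mathbb C^3$. So $\mathfrak a\subset[\mathfrak g,\mathfrak g]$ would consist of translations, and $\Sigma$ would be a plane.

**Lemma 6.** Let $M\neq\mathbb C^3$ be a model in S1–S6 or H1–H3. Then $\mathfrak i(\mathfrak g)$ is the same ideal of $\hat{\mathfrak g}$ for all simply transitive subalgebras $\mathfrak g\subset\hat{\mathfrak g}$.

*Proof.* Since $M$ is contractible, $\hat{\mathfrak g}$ is in case (a) or (c) of Proposition 5. In case (a), let $\mathfrak g_0$ be the simply transitive ideal and put $\mathfrak i=\mathfrak i(\mathfrak g_0)$. In case (c), let $\mathfrak i$ be the nilradical. Then $\mathfrak i$ is an ideal of $\hat{\mathfrak g}$.

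If the isotropy algebra $\hat{\mathfrak k}$ is zero, there is nothing to prove. Suppose $\hat{\mathfrak k}\neq0$. It acts faithfully on the data obtained by reduction by $\mathfrak i$. For surfaces this is Lemma 1. For H-data it holds because the tangent space is $\mathfrak i\oplus J\mathfrak i$, where $J$ is the almost complex structure.

*Surfaces.* If a nonzero isometry fixes $\Sigma$ pointwise, the affine span of $\Sigma$ has dimension at most 3. In S1–S6 this happens only for the cylinder and the hyperboloid.

If an element rotates $\Sigma$, the symmetry algebra on the affine span is $\mathfrak e(2)$ or $\mathfrak{sl}(2,\mathbb R)$. In the first case the translations of $\Sigma$ have nilpotent linear parts, by Lie's theorem, and this is false in S1–S3. In the second case $\Sigma$ is the hyperboloid or the Veronese surface, as in §4. Thus $\hat{\mathfrak g}=\hat{\mathfrak b}\ltimes\mathfrak i$, where
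$$\hat{\mathfrak b}=\mathbb R^2\oplus\mathfrak{so}(2),\qquad\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{so}(2),\qquad\mathfrak{sl}(2,\mathbb R)$$
for the cylinder, the hyperboloid and the Veronese surface respectively. The summand $\mathfrak{so}(2)$ acts on $\mathfrak i$ by multiples of a complex structure.

By Corollary A, the image of $\mathfrak g$ in $\hat{\mathfrak b}$ is solvable. If it had dimension 3, it would contain this $\mathfrak{so}(2)$ and preserve the 3-dimensional space $\mathfrak g\cap\mathfrak i$, which is impossible. So the image has dimension 2, and $\mathfrak i\subset\mathfrak g$. Being transitive on $\Sigma$, the image contains an element whose eigenvalues on $\mathfrak i$ all have nonzero real part. This element is traceless, so $\mathfrak i=\mathfrak i(\mathfrak g)$.

*H-data.* In H2 the isotropy preserves the horizontal planes and commutes with $E(0)$. As $q>0$, it vanishes. In H3,
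$$g_B=\frac{dr^2}{r^2}+\frac{dx_3^2}{3r^4}+\frac{d\vartheta^2}3\tag5$$
is the product of a hyperbolic plane and a line. The isotropy also preserves $d\log\det b=4\,dr/r$, so it vanishes.

In H1, $E$ must have a repeated eigenvalue, so $\lambda=\frac12$ and $\hat{\mathfrak g}=\mathfrak{so}(2)\ltimes\mathfrak g_{6,N3}$. All adjoint eigenvalues are imaginary, so the codimension-one subalgebra $\mathfrak g$ is an ideal. It therefore contains $[\hat{\mathfrak g},\hat{\mathfrak g}]$, which is the product of the Heisenberg algebra with $\mathbb R^2$. The nilradical of $\mathfrak g$ is this algebra or $\mathfrak g_{6,N3}$, and both have centre $\mathfrak i$. So $\mathfrak g$ is $\mathfrak g_{6,38}$ or $\mathfrak g_{6,N3}$, and $\mathfrak i(\mathfrak g)=\mathfrak i$. ∎

This proof also establishes part 3 of the Theorem for the contractible models.

**Proof of part 2 for the contractible models.** By Lemma 6, an equivalence between non-flat models normalises the fibre translations. So Lemma 1(ii) or Lemma 2(ii) applies.

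A Euclidean or hyperbolic plane has only one simply transitive isometry algebra up to conjugacy. A similarity between two of our surfaces can therefore be assumed to conjugate their algebras $\mathfrak b$. In particular the surfaces lie in the same family. The parameters are recovered as follows.

- In S1, the translation direction determines $\gamma$.
- In S2, the nonzero real weight spaces determine $\mathbb R^{1,1}$. This fixes the scale, $\gamma$ and $\pm w$.
- In S3, the two summands $\mathbb R^{1,1}$ are determined up to order.
- In S4, the summand $W_3$ and the horocycles are determined. This fixes the scale, $\sigma$ and $\kappa$.
- In S5, every automorphism of $\mathfrak b$ comes from an affine substitution, and the commutant of $\rho(\mathfrak b)$ consists of scalars. So the normal form of $P$ is determined.
- In S6, after composing with a symmetry, the similarity commutes with $H$. It is then diagonal up to a translation in $z_0$, and §3.2 accounts for these maps.

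In H1 and H2 the base is flat, and in H3 it is not. In H1, $E$ is constant and its eigenvalues are determined up to a common factor. In H2, $E$ is not constant and its period fixes the scale, so $p$ and $q$ are determined. In H3, a homothety of (5) is an isometry. It preserves $dr/r$, hence the frame up to signs, so $p,q,m$ are determined.

**Proof of parts 2 and 3 for H4 and T.** These manifolds are homotopy equivalent to $S^2$, so they differ from all the other models. By Proposition 5 and [PR], $\hat{\mathfrak g}$ is the 7-dimensional algebra in (d), or $\mathfrak{so}(4,1)$, or $\mathfrak{su}(2,1)$. The last has no 7-dimensional subalgebra and does not embed in $\mathfrak{so}(4,1)$. So it occurs exactly for T.

Every copy of the algebra in (d) inside $\mathfrak{so}(4,1)$ is the normaliser of a maximal unipotent subalgebra, so all copies are conjugate. Thus, whichever $\hat{\mathfrak g}$ occurs, an equivalence between two H4 models can be chosen to normalise $\mathbb R^3$. With $R=\lVert x\rVert$,
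$$g_B=\frac{dR^2}{R^2}+\frac12g_{S^2}.$$
Every homothety of this metric is an isometry, so Lemma 2(ii) gives $p=p'$. In particular $SO(4,1)/U(2)$ occurs for exactly one $p$. ∎

## 6. Compact quotients

**Proof of Corollary B.** The automorphism group of $M$ has finitely many components. So we may assume that the deck group $\Gamma$ is a cocompact lattice in its identity component $\hat G$, which is then unimodular. If $\dim\hat G=6$, the quotient is a solvmanifold. The 7-dimensional group in H4 is not unimodular. Besides the manifolds named in the corollary, four models remain. We use standard results on lattices from [Ra].

For $\mathbb C^3$ and for H1 with $\lambda=\frac12$, the Bieberbach–Auslander theorem gives a finite cover by a nilmanifold.

For the cylinder, $\hat G$ is solvable, and its quotient by the nilradical is $\mathbb R\times S^1$. By Mostow's theorem the image of $\Gamma$ is a lattice. A finite-index subgroup of that image lies in a one-parameter subgroup transverse to $S^1$. The preimage of this subgroup in $\hat G$ acts simply transitively on $M$.

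For the Veronese surface, $\hat G=SL(2,\mathbb R)\ltimes S^3\mathbb R^2$. The image of $\Gamma$ would be a cocompact lattice of $SL(2,\mathbb R)$ preserving a lattice in $S^3\mathbb R^2$. By Borel density and Godement's criterion, it would define an anisotropic $\mathbb Q$-form of $SL_2$ for which $S^3$ is defined over $\mathbb Q$. Such a form is the norm-one group of a quaternion division algebra, and its even-dimensional absolutely irreducible representations are not defined over $\mathbb Q$ [Ti]. So this model has no compact quotient.

Finally, let $\mathcal O\subset M_2(\mathbb R)$ be an order in an indefinite quaternion division algebra over $\mathbb Q$. Let $\Gamma_0$ be a torsion-free subgroup of finite index in its norm-one group. Then $\Gamma_0\ltimes\mathcal O$ is a cocompact lattice in $SL(2,\mathbb R)\ltimes(\mathbb R^2\oplus\mathbb R^2)$, and it acts freely on the hyperboloid model. This quotient is analogous to Bryant's homogeneous $G_2$ example [Br]. ∎
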